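\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Asymptotically sharp degree bounds]{Asymptotically sharp degree bounds for separating invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem{ques}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}
\DeclareMathOperator{\Nor}{N}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
For a finite group $G$ and an algebraically closed field of characteristic $p\geq 0$, let $\bsep(G)$ be the least $d$ such that the invariants of degree $\leq d$ separate the orbits in every representation of $G$. We show that the classical bound $\bsep(G)\leq |G|$ can be replaced by $\bsep(G)=h(G)\,|G|^{o(1)}$. Here $h(G)$ is the largest order of a subgroup which is cyclic modulo a normal $p$-subgroup. In the non-modular case this is the largest order of an element, and we determine $\bsep(G)$ up to a constant factor whenever $h(G)$ is at least a fixed positive power of $|G|$.

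We also prove that $\bsep(G)=|Q|\,\bsep(G/Q)$ for a normal $p$-subgroup $Q$, and we find all groups with $\bsep(G)=|G|$. The latter answers a question of Kohls and Kraft.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\geq 0$ and $G$ is a finite group. For $p=0$, a $p$-group is understood to be trivial, and every order counts as prime to $p$. A \emph{$G$-module} is a finite dimensional representation $V$ of $G$ over $K$. We write $\OOO(V)$ for its ring of polynomial functions and $\OOO(V)_{\leq d}$ for the functions of degree at most $d$. We study the following numbers, introduced by \name{Kohls} and \name{Kraft} \cite{KK}.

\begin{defn}
Let $\bsep(G,V)$ be the least $d$ such that any two orbits in $V$ are distinguished by an invariant of degree $\leq d$. Let $\bsep(G)$ be the supremum of $\bsep(G,V)$ over all $G$-modules $V$.
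\end{defn}

In every characteristic one has $\bsep(G)\leq |G|$, see \cite[Theorem~B]{KK}. We show that the size of $\bsep(G)$ is in fact governed by a number which is usually much smaller than $|G|$.

\begin{defn}
A finite group is \emph{cyclic mod $p$} if it has a normal $p$-subgroup with cyclic quotient. Let $h(G)$ be the largest order of a subgroup of $G$ which is cyclic mod $p$.
\end{defn}

In the non-modular case, i.e.\ for $|G|$ prime to $p$, the number $h(G)$ is the largest order of an element of $G$. Here is our main result.

\begin{thA}
Let $P$ be a Sylow $p$-subgroup of $G$. For every integer $s\geq 1$,
$$
h(G)\;\leq\;\bsep(G)\;\leq\;(6s)^{4s}\max\bigl\{h(G),\;|P|\cdot[G:P]^{1/s}\bigr\}.
$$
In particular, there is an absolute constant $c$ such that for $|G|\geq 3$
$$
h(G)\;\leq\;\bsep(G)\;\leq\;h(G)\exp\bigl(c\sqrt{\log|G|\,\log\log|G|}\bigr).
$$
\end{thA}

The lower bound is due to \name{Elmer} and \name{Kohls} \cite{EK}; the upper bounds are new. Thus $\bsep(G)=h(G)\,|G|^{o(1)}$, uniformly in $G$ and $K$. If $h(G)\geq |P|\,[G:P]^{\varepsilon}$, then $\bsep(G)$ equals $h(G)$ up to a factor bounded in terms of $\varepsilon>0$. The second term in the maximum cannot be omitted (Example~\ref{elem.exa}).

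The proof occupies sections~\ref{interpol.sec} to~\ref{relative.sec}. If polynomial interpolation on an orbit requires a high degree, then the orbit lies on a $G$-stable variety of positive dimension and small degree. We cut this variety down to a curve. The stabilizer of a point at infinity of that curve is then large, and it is cyclic mod $p$.

The next result gives a case in which the relative bound of \cite[Theorem~B]{KK} is exact. It is proved in section~\ref{relative.sec}.

\begin{thB}
If $Q\subset G$ is a normal $p$-subgroup, then $\bsep(G)=|Q|\,\bsep(G/Q)$.
\end{thB}

In section~\ref{extremal.sec} we answer \cite[Question~1]{KK}.

\begin{thC}
We have $\bsep(G)=|G|$ if and only if $G$ is cyclic mod $p$. All other groups satisfy $\bsep(G)\leq\frac34|G|$ if $p\neq 2$, and $\bsep(G)\leq\frac23|G|$ if $p=2$. Both constants are best possible.
\end{thC}

\section{Some known results}\label{known.sec}

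We first compare our theorems with earlier work. In the non-modular case the general upper bounds come from $\bsep(G)\leq\beta(G)$, where $\beta(G)$ is the corresponding number for generating invariants. For non-cyclic $G$ of order prime to $p$, \name{Domokos}, \name{Heged\H us} and \name{Sezer} \cite{DH,Sez} proved
\begin{equation}\label{sezer.eq}
\beta(G)\leq\tfrac34|G|,\qquad\text{and}\qquad\beta(G)\leq\tfrac58|G|\ \text{ if $|G|$ is odd.}
\end{equation}
\name{Cziszter} and \name{Domokos} \cite{CD} classified the groups with $\beta(G)\geq\frac12|G|$. Closest to Theorem~A is the work of \name{Heged\H us}, \name{Mar\'oti} and \name{Pyber} \cite{HMP}, which gives $\beta(G)\leq h(G)^{\varepsilon}|G|^{1-\varepsilon}$ in the non-modular case. There $\varepsilon=\frac1{10}$ for solvable groups. For general groups $\varepsilon$ is smaller and depends on the alternating composition factors, and the proof uses the classification of finite simple groups. We do not need the classification. For exact values of $\bsep$ for abelian groups and for small groups we refer to \name{Huang} \cite{Hua} and to \name{Domokos} and \name{Schefler} \cite{DS}.

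In the modular case, \cite[Theorem~1.3]{EK} shows that a group $G$ which is cyclic mod $p$ needs degree $|G|$ even to separate points from the origin. This contains the ``if'' part of Theorem~C. \name{Kohls} and \name{Sezer} \cite{KS} proved for the dihedral group of order $2\ell$, $\ell$ an odd prime, that
\begin{equation}\label{dihedral.eq}
\bsep(D_{2\ell})=\ell+1\qquad\text{if }p=2.
\end{equation}

We will rely on the following two results.

\begin{prop}[{\name{Kohls} and \name{Kraft} \cite[Theorems B, C and Proposition 3]{KK}}]\label{KK.prop}
\leavevmode
\begin{enumerate}
\item For a subgroup $H\subset G$ one has $\bsep(H)\leq\bsep(G)\leq[G:H]\,\bsep(H)\leq|G|$. If $H$ is normal, then $\bsep(G)\leq\bsep(G/H)\,\bsep(H)$.
\item The supremum $\bsep(G)$ is attained by the regular representation.
\item Cyclic groups satisfy $\bsep(G)=|G|$. For $p=2$ one has $\bsep(S_3)=4$.
\end{enumerate}
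\end{prop}

\begin{prop}[{\name{Eakin} and \name{Sathaye} \cite{ES}, see also \cite{Cav}}]\label{ES.prop}
Let $A=\bigoplus_{d\geq0}A_d$ be a commutative graded algebra, finitely generated over $A_0=K$ by elements of degree one. If $\dim A_k<\binom{N+k}{N}$ for positive integers $N,k$, then $A_k=\sum_{i=1}^N\lambda_iA_{k-1}$ for suitable $\lambda_1,\dots,\lambda_N\in A_1$.
\end{prop}

The next lemma is a standard use of the Bezoutian, cf.\ \name{Scheja} and \name{Storch} \cite{SS}.

\begin{lem}\label{bezoutian.lem}
Give the variables $z_1,\dots,z_n$ positive weights, and let $g_1,\dots,g_n\in K[z]$ have weighted degrees at most $d_1,\dots,d_n$. Let $a\in K^n$ be an isolated common zero. Then some polynomial $\Phi$ of weighted degree $\leq\sum d_i$ is non-zero at $a$ and vanishes at all other common zeros.
\end{lem}

\begin{proof}
Write $g_i(z)-g_i(z')=\sum_jc_{ij}(z,z')(z_j-z_j')$ with $c_{ij}$ of weighted degree $\leq d_i$ in $z$, and put $\Delta:=\det(c_{ij})$. The $g_i(z')$ form a regular sequence in the local ring of $K[z']$ at $a$, with finite dimensional quotient $\Lambda$. The element $\Delta(a,z')$ generates the socle of $\Lambda$ by \cite[Corollary~2.3.10]{BH}, so it is non-zero in $\Lambda$.

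Let $a'\neq a$ be another common zero. Cramer's rule gives $\Delta(a',z')(a'_j-z'_j)=0$ in $\Lambda$ for all $j$. One of the $a_j'-z_j'$ is a unit, hence $\Delta(a',z')=0$ in $\Lambda$. Choose a linear form $\tau$ on $\Lambda$ with $\tau(\Delta(a,z'))\neq0$, and put $\Phi(z):=\tau(\Delta(z,z'))$.
\end{proof}

The following argument goes back to the work of \name{Flanders} \cite{Fla} on spaces of matrices of bounded rank.

\begin{lem}\label{flanders.lem}
Let $E,F$ be finite dimensional subspaces of a commutative $K$-algebra, and choose $u\in F$ such that $\dim(E+uE)$ is maximal. If $b\in E$ and $ub\in E$, then $bF\subset E+uE$.
\end{lem}

\begin{proof}
Choose $a_1,\dots,a_r\in E$ such that the $ua_i$ form a basis of $(E+uE)/E$. Suppose that $vb\notin E+uE$ for some $v\in F$. The elements $(u+tv)a_1,\dots,(u+tv)a_r,vb$ are linearly independent modulo $E$ for $t=0$, hence also for some $t\neq0$. Since $(u+tv)b\equiv t\,vb$ modulo $E$, the element $u+tv$ contradicts the choice of $u$.
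\end{proof}

Finally, the Frattini argument controls $h$ on subquotients. We write $|M|_p$ for the order of a Sylow $p$-subgroup of $M$.

\begin{lem}\label{frattini.lem}
If $M$ is a normal subgroup of $H\subset G$, then $|M|_p\,h(H/M)\leq h(G)$.
\end{lem}

\begin{proof}
Let $I/M\subset H/M$ be cyclic mod $p$, with normal Sylow $p$-subgroup $J/M$. For a Sylow $p$-subgroup $S$ of $J$ we have $I=J\Nor_I(S)$, so some $g\in\Nor_I(S)$ maps to a generator of $I/J$. The group $S\langle g\rangle$ is cyclic mod $p$, and its order is a multiple of $|S|\,[I:J]=|M|_p\,|I/M|$.
\end{proof}

\section{Interpolation on finite sets}\label{interpol.sec}

No group appears in this section, and $V$ is a finite dimensional vector space.

\begin{defn}
For $Y\subset V$, let $F_d(Y)$ be the space of restrictions to $Y$ of the elements of $\OOO(V)_{\leq d}$. Let $Z_d(Y)\supset Y$ be the common zero set of all polynomials of degree $\leq d$ which vanish on $Y$. If $Y$ is finite and non-empty, its \emph{interpolation degree} $r(Y)$ is the least $d$ such that $F_d(Y)$ contains all functions on $Y$.
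\end{defn}

Clearly $r(Y)<|Y|$, and $r(Y')\leq r(Y)$ for $Y'\subset Y$.

\begin{lem}\label{twosets.lem}
Let $X,Y\subset V$ be disjoint non-empty finite sets and $x\in X$. There is a polynomial of degree $\leq r(X)+r(Y)+1$ with value $1$ at $x$ and value $0$ at all other points of $X\cup Y$.
\end{lem}

\begin{proof}
Choose $\lambda$ of degree one with $\lambda(x)=0$ and without zeros on $Y$. Let $f$, of degree $\leq r(Y)$, agree with $1/\lambda$ on $Y$. Multiply $1-\lambda f$ by a polynomial of degree $\leq r(X)$ whose restriction to $X$ is the indicator function of $x$.
\end{proof}

For the rest of this section fix positive integers $D,N,k,m,e$ such that
\begin{equation}\label{param.eq}
D<\binom{N+k}{N},\qquad D<2^m,\qquad e\geq e_0:=(2m+N+1)\,mk .
\end{equation}

\begin{lem}\label{growth.lem}
Let $Y\subset V$ be non-empty with $\dim F_k(Y)\leq D$.
\begin{enumerate}
\item There are linear forms $\lambda=(\lambda_1,\dots,\lambda_N)$ such that, for all $d$, every $f\in\OOO(V)_{\leq d}$ agrees on $Z_k(Y)$ with a sum $\sum_iq_i(\lambda)f_i$, where $\deg q_i\leq d$ and $\deg f_i\leq k$. In particular, $\dim Z_k(Y)\leq N$.
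\item For integers $t\geq1$ and $d\geq0$ we have $\dim F_{td}(Y)\leq t^N\dim F_{d+k}(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Proposition~\ref{ES.prop} to $\bigoplus_dF_d(Y)/F_{d-1}(Y)$. This gives linear forms with $F_k=F_{k-1}+\sum\lambda_iF_{k-1}$ on $Y$. The identities involved have degree $\leq k$, so they hold on $Z_k(Y)$. On this set we therefore have $F_d=F_{d-1}+\sum\lambda_iF_{d-1}$ for all $d\geq k$, and the claim follows by induction. It shows that $\lambda\colon Z_k(Y)\to K^N$ is a finite morphism.

(2) Let $f_1,\dots,f_r$ be a basis of $F_k(Y)$, and let $M_d$ be the span of the functions $\lambda^af_i$ on $Y$ with $a\in\mathbb N^N$, $|a|\leq d$. Then $F_d(Y)\subset M_d\subset F_{d+k}(Y)$. Order the pairs $(a,i)$ first by $|a|$ and then lexicographically. Call $(a,i)$ \emph{standard} if $\lambda^af_i$ is not a linear combination of its predecessors. Then $\dim M_d$ is the number of standard pairs with $|a|\leq d$, and a standard pair stays standard if entries of $a$ are decreased. The map $(a,i)\mapsto(\lfloor a/t\rfloor,i)$ is at most $t^N$-to-one, so $\dim M_{td}\leq t^N\dim M_d$.
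\end{proof}

The next proposition is the key step. Estimates of this type which involve $\dim V$ are classical, see \name{Chardin} and \name{Philippon} \cite{CP}, but we need one which is independent of $\dim V$. It is related to the conjectures of \name{Eisenbud}, \name{Green} and \name{Harris} \cite{EGH}. A proof of their conjecture on Hilbert functions in characteristic zero has been announced in \cite{OAI}; we make no use of it.

\begin{prop}\label{interpol.prop}
Let $Y\subset V$ be a non-empty finite set with $\dim F_e(Y)\leq D$. Assume that every point of $Y$ is an isolated point of $Z_e(Y)$. Then
$$
r(Y)\leq(N+1)e\qquad\text{and}\qquad|Y|\leq(N+2)^N\dim F_e(Y).
$$
\end{prop}

\begin{proof}
Since $(N+1)e\leq(N+2)(e-k)$, the second inequality follows from the first and Lemma~\ref{growth.lem}(2). The hypotheses are inherited by non-empty subsets of $Y$. By induction on $|Y|$, it thus suffices to find a polynomial of degree $\leq(N+1)e$ which is non-zero at exactly one point of $Y$.

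\smallskip
(a) \emph{A common denominator.} In the algebra of functions on $Y$ put $E_0:=K$ and $E_j:=E_{j-1}+u_jE_{j-1}$ for $j=1,\dots,m$, where $u_j\in\OOO(V)_{\leq k}$ is chosen so that $\dim E_j$ is maximal. As $E_m\subset F_{mk}(Y)\subset F_e(Y)$, we have $\dim E_m<2^m$. Hence $\dim E_j<2\dim E_{j-1}$ for some $j$, and there is a non-zero $b\in E_{j-1}$ with $u_jb\in E_{j-1}$. Lemma~\ref{flanders.lem} gives
\begin{equation}\label{denominator.eq}
b\,F_k(Y)\subset E_m .
\end{equation}
Put $Y':=\{y\in Y\mid b(y)\neq0\}$. This set is not empty.

\smallskip
(b) \emph{A model in few variables.} With $\lambda_1,\dots,\lambda_N$ from Lemma~\ref{growth.lem}, consider
$$
\varphi=(\varphi_1,\dots,\varphi_{N+m}):=(\lambda_1,\dots,\lambda_N,u_1,\dots,u_m)\colon V\to K^{N+m}.
$$
Give the first $N$ coordinates $z_j$ of $K^{N+m}$ weight $1$ and the others weight $k$. Then $\deg(g\circ\varphi)$ is at most the weighted degree of $g\in K[z]$. By \eqref{denominator.eq} there is a linear map $F_k(Y)\to K[z]$, $f\mapsto\tilde f$, such that $\tilde f$ has weighted degree $\leq mk$ and
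$$
\tilde f\circ\varphi=bf\quad\text{on }Y.
$$
For $f\in\OOO(V)_{\leq k}$ we write $\tilde f$ for the image of $f|_Y$. Put $B:=\tilde 1$ and $U:=\{B\neq0\}\subset K^{N+m}$. Using linear coordinates $x_i$ on $V$, define $\psi\colon U\to V$ by $x_i\circ\psi:=\tilde x_i/B$. Then $\varphi(Y')\subset U$, and $\psi\circ\varphi$ is the identity on $Y'$.

Let $W\subset U$ be the zero set of the polynomials
\begin{equation}\label{model.eq}
B\,\widetilde{x_if}-\tilde x_i\tilde f\quad(f\in\OOO(V)_{\leq k-1})\qquad\text{and}\qquad Bz_j-\tilde\varphi_j
\end{equation}
for all $i,j$. They have weighted degree $\leq2mk$ and vanish on $\varphi(Y')$. The first family shows, by induction on the degree, that
$$
\tilde f=B\cdot(f\circ\psi)\quad\text{on $W$, for all }f\in\OOO(V)_{\leq k}.
$$
If $f$ vanishes on $Y$, then $\tilde f=0$; hence $\psi(W)\subset Z_k(Y)$. The second family now says that $\varphi\circ\psi$ is the identity on $W$. So $\psi$ is injective on $W$, and $\dim W\leq N$.

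For $f\in\OOO(V)_{\leq e}$ write $f=\sum q_i(\lambda)f_i$ on $Z_k(Y)$ as in Lemma~\ref{growth.lem}(1). Then
$$
B\cdot(f\circ\psi)=\sum_iq_i(z_1,\dots,z_N)\,\tilde f_i\quad\text{on }W.
$$
Therefore $W':=W\cap\psi^{-1}(Z_e(Y))$ is defined in $U$ by polynomials of weighted degree $\leq e+mk$. It contains $\varphi(Y')$. Fix $y\in Y'$. Since $y$ is isolated in $Z_e(Y)$ and $\psi|_W$ is injective, $\varphi(y)$ is isolated in $W'$.

\smallskip
(c) \emph{Isolating the point.} Choose successively general linear combinations $g_1,\dots,g_m$ of the polynomials \eqref{model.eq}. In $U$, each component of the zero set of $g_1,\dots,g_i$ either lies in $W$ or has dimension $\leq N+m-i$. For $i=m$, all components thus have dimension $\leq N$. Next choose general linear combinations $g_{m+1},\dots,g_{m+N}$ of the equations of $W'$. By the same argument, each component of the zero set of $g_1,\dots,g_{m+N}$ in $U$ either lies in $W'$ or is a point. Hence $\varphi(y)$ is an isolated common zero of the $g_i$. Moreover, all $g_i$ vanish on $\varphi(Y')$.

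Let $\Phi$ be the polynomial given by Lemma~\ref{bezoutian.lem}. The function $(B\Phi)\circ\varphi$ is non-zero at $y$ and vanishes on $Y\setminus\{y\}$. Its degree is at most
$$
mk+2m^2k+N(e+mk)=Ne+e_0\leq(N+1)e.\qedhere
$$
\end{proof}

\begin{cor}\label{degree.cor}
Let $X\subset V$ with $1\leq|X|\leq D$. Let $Z$ be a non-empty union of irreducible components of $Z_e(X)$, all of dimension $n\geq1$. Then $n\leq N$ and
$$
e^n\deg Z\leq(N+2)^N|X|.
$$
\end{cor}

\begin{proof}
We have $n\leq N$ because $Z\subset Z_k(X)$. By the theorems of Bertini and B\'ezout, $n$ general polynomials of degree $e$ cut out on $Z$ a set $Y$ of exactly $e^n\deg Z$ points, none of which lies on a component of $Z_e(X)$ not contained in $Z$. The set $Z_e(Y)$ is contained in $Z_e(X)$ and in the zero set of these $n$ polynomials. So the points of $Y$ are isolated in $Z_e(Y)$. As $Y\subset Z_e(X)$, we also have $\dim F_e(Y)\leq\dim F_e(X)\leq|X|$. Now apply Proposition~\ref{interpol.prop}.
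\end{proof}

\section{The case of an orbit}\label{orbit.sec}

Let $R(G)$ denote the largest interpolation degree of an orbit in a $G$-module; note that $R(G)<|G|$. This section is devoted to the following estimate.

\begin{thm}\label{orbit.thm}
For every integer $s\geq1$ we have
$$
2R(G)+1\leq(6s)^{4s}\max\{h(G),|G|^{1/s}\}.
$$
\end{thm}

The number $h(G)$ enters through a lower bound for the degree of a variety with many symmetries.

\begin{prop}\label{curve.prop}
Let $V$ be a $G$-module and $Z\subset V$ an irreducible closed subvariety of dimension $n\geq1$. Let $G_1\subset G$ be the stabilizer of $Z$, let $G_0$ be its pointwise stabilizer, and put $H:=G_1/G_0$. Then
$$
|H|\leq h(G)\,(2R(G)+1)^{n-1}\deg Z .
$$
\end{prop}

\begin{proof}
Put $d:=2R(G)+1$. Since $Z$ is irreducible, there is a point $z\in Z$ with trivial stabilizer in $H$. Let $L$ be the space of $H$-invariant elements of $F_d(Z)$ which vanish at $z$. For $y\in Z\setminus Hz$, Lemma~\ref{twosets.lem} gives an $f\in F_d(Z)$ which is $1$ at $z$ and $0$ on the rest of $Hz\cup Hy$. Then $1-\sum_{g\in H}f\circ g$ belongs to $L$ and has value $1$ at $y$. So the zero set of $L$ is the finite set $Hz$.

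It follows that $n-1$ general elements of $L$ cut out an $H$-stable curve $C\subset Z$ through $z$. By B\'ezout's inequality \cite[Example~12.3.1]{Ful}, we have $\deg C\leq d^{\,n-1}\deg Z$. Let $C_0$ be an irreducible component of $C$ containing $z$, with stabilizer $H_0\subset H$. Then $[H:H_0]\deg C_0\leq\deg C$, and $H_0$ acts faithfully on $C_0$ by the choice of $z$.

On the smooth projective model of $C_0$, the points which do not lie over $C_0$ form a non-empty $H_0$-stable set with at most $\deg C_0$ elements. Let $I\subset H_0$ be the stabilizer of one of them, so that $[H_0:I]\leq\deg C_0$. Being an inertia group, $I$ is cyclic mod $p$ \cite[Chapter~IV, \S2]{Ser}. Lemma~\ref{frattini.lem} gives $|I|\leq h(H)\leq h(G)$, and so
$$
|H|=[H:H_0]\,[H_0:I]\,|I|\leq h(G)\deg C\leq h(G)\,d^{\,n-1}\deg Z.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbit.thm}]
Put $R:=R(G)$ and
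$$
D:=|G|,\qquad N:=2s,\qquad k:=\lfloor ND^{1/N}\rfloor,\qquad m:=\lfloor\log_2(2D)\rfloor .
$$
Then $\binom{N+k}{N}\geq(1+k/N)^N>D$ and $2^m>D$. Let $e_0$ be as in \eqref{param.eq}.

\smallskip
(a) Assume that $R\leq(N+1)e_0$. The inequality $\log_2t\leq0.54\,t$, applied to $t=(2D)^{1/(2N)}$, gives $m^2\leq2N^2D^{1/N}$. Since $2m+N+1\leq3mN$, we get
$$
2R+1\leq4Ne_0\leq12N^3m^2D^{1/N}\leq24N^5D^{2/N}=768\,s^5|G|^{1/s}\leq(6s)^{4s}|G|^{1/s}.
$$

(b) Otherwise let $e$ be the largest integer with $(N+1)e<R$. Then $e\geq e_0\geq N+3$ and $R\leq(N+1)(e+1)$, hence
\begin{equation}\label{Re.eq}
2R+1\leq2(N+2)e .
\end{equation}
Let $X$ be an orbit with $r(X)=R$. By Proposition~\ref{interpol.prop}, some $x\in X$ lies on an irreducible component $Z$ of $Z_e(X)$ of dimension $n\geq1$. Define $G_1,G_0,H$ as in Proposition~\ref{curve.prop}. The set $Z_e(X)$ is $G$-stable, so $GZ$ is a union of components of $Z_e(X)$, of degree $[G:G_1]\deg Z$. As $G_0$ fixes $x$, we have $|X|\leq[G:G_1]\,|H|$. Corollary~\ref{degree.cor}, applied to $GZ$, and Proposition~\ref{curve.prop} now yield $n\leq N$ and
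$$
e^n\deg Z\leq(N+2)^N|H|\leq(N+2)^Nh(G)\,(2R+1)^{n-1}\deg Z .
$$
Together with \eqref{Re.eq} this gives
$$
2R+1\leq(N+2)^N\Bigl(\frac{2R+1}{e}\Bigr)^{n}h(G)\leq2^N(N+2)^{2N}h(G)\leq(6s)^{4s}h(G).\qedhere
$$
\end{proof}

\section{Degree bounds relative to $p$-subgroups}\label{relative.sec}

In the non-modular case, Lemma~\ref{twosets.lem} and averaging give $\bsep(G)\leq2R(G)+1$. An inequality of the same shape for generic orbits and fields of invariants is due to \name{Blum-Smith} and \name{Derksen} \cite{BD}. In general we have to restrict to the fixed points of a $p$-subgroup, as in the Brauer construction of modular representation theory.

\begin{prop}\label{local.prop}
Let $x,y$ lie in different orbits of a $G$-module $V$, and assume that $|G_x|_p\leq|G_y|_p$. Let $Q$ be a Sylow $p$-subgroup of the stabilizer $G_x$, and put $\Gamma:=\Nor_G(Q)/Q$. Then $x$ and $y$ are separated by an invariant of degree $\leq|Q|\,(2R(\Gamma)+1)$.
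\end{prop}

\begin{proof}
For $f\in\OOO(V)$ define
$$
(Tf)(v):=\sum_{Qg\in Q\backslash G}\ \prod_{u\in Qg}f(uv).
$$
This is a $G$-invariant of degree $\leq|Q|\deg f$. Let $v$ be fixed by a $p$-subgroup $S$. Then the summands are constant on the orbits of $S$ in $Q\backslash G$. Hence only the cosets fixed by $S$ contribute, and these are the $Qg$ with $gSg^{-1}\subset Q$. In particular,
$$
(Tf)(v)=\sum_{\gamma\in\Gamma}f(\gamma v)^{|Q|}\qquad\text{for }v\in V^Q .
$$
Let $S$ be a Sylow $p$-subgroup of $G_y$, so that $|S|\geq|Q|$. If $S$ is not conjugate to $Q$, then $(Tf)(y)=0$ for all $f$. Otherwise we may replace $y$ by a point of its orbit and assume $y\in V^Q$.

Now $V^Q$ is a $\Gamma$-module. By Lemma~\ref{twosets.lem} there is an $f\in\OOO(V)$ of degree $\leq2R(\Gamma)+1$ with $f(x)=1$ which vanishes on $\Gamma x\setminus\{x\}$ and, in the second case, also on $\Gamma y$. In both cases $(Tf)(y)=0$. On the other hand, $(Tf)(x)=|\Gamma_x|=[\Nor_{G_x}(Q):Q]$ is non-zero in $K$.
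\end{proof}

\begin{proof}[Proof of Theorem~B]
Proposition~\ref{KK.prop}(1) gives $\bsep(G)\leq|Q|\,\bsep(G/Q)$. For the converse we use orbit sums, as in \cite{KK,EK}. Let $V$ be the regular representation, with coordinates $x_g$, $g\in G$. Its invariants are spanned by the sums $\sigma_\mu$ over the $G$-orbits of the monomials $\mu$. The subspace $V^Q$ is the regular representation of $G/Q$, with coordinates $y_{Qg}:=x_g|_{V^Q}$.

The monomials in a $Q$-orbit all agree on $V^Q$. If $Q$ does not fix $\mu$, then, being normal, it fixes no monomial in $G\mu$, and so $\sigma_\mu$ vanishes on $V^Q$. If $Q$ fixes $\mu$, then $\mu|_{V^Q}=\bar\mu^{|Q|}$ for a monomial $\bar\mu$ in the $y_{Qg}$. The map $\mu\mapsto\bar\mu$ is injective and equivariant, hence $\sigma_\mu|_{V^Q}=(\sigma_{\bar\mu})^{|Q|}$. Therefore any two $G/Q$-orbits in $V^Q$ are separated by some $\sigma_{\bar\mu}$ of degree $\leq\bsep(G)/|Q|$. We conclude by Proposition~\ref{KK.prop}(2).
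\end{proof}

\begin{proof}[Proof of Theorem~A]
If $H\subset G$ is cyclic mod $p$, then $\bsep(G)\geq\bsep(H)=|H|$ by Theorem~B and Proposition~\ref{KK.prop}. This recovers the lower bound of \cite{EK}.

For a $p$-subgroup $Q$ and $\Gamma=\Nor_G(Q)/Q$ we have $|Q|\,h(\Gamma)\leq h(G)$ by Lemma~\ref{frattini.lem}, and
$$
|Q|\,|\Gamma|^{1/s}\leq|Q|^{1-1/s}|G|^{1/s}\leq|P|\,[G:P]^{1/s}.
$$
So the first upper bound follows from Proposition~\ref{local.prop} and Theorem~\ref{orbit.thm}, applied to the groups $\Gamma$. As $|P|\leq h(G)$, it implies
$$
\log\bigl(\bsep(G)/h(G)\bigr)\leq4s\log(6s)+\tfrac1s\log|G|.
$$
The choice $s=\bigl\lceil\sqrt{\log|G|/\log\log|G|}\,\bigr\rceil$ gives the second upper bound.
\end{proof}

\section{Groups with maximal degree bound}\label{extremal.sec}

We reduce Theorem~C to a single family of groups.

\begin{lem}\label{sections.lem}
If $G$ is not cyclic mod $p$, then it has a subquotient which is either non-cyclic of order prime to $p$, or a non-abelian group $\ZZ/\ell\rtimes\ZZ/p$ with $\ell$ prime and $p>0$.
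\end{lem}

\begin{proof}
Assume that there is no such subquotient, and let $\ell\neq p$ be a prime dividing $|G|$. A Sylow $\ell$-subgroup $S$ is then cyclic. Suppose that $\Nor_G(S)$ does not centralize $S$. Then some $g\in\Nor_G(S)$ induces on $S$ an automorphism of prime order $q\neq\ell$, and we may take $g$ of $q$-power order. It acts non-trivially on the subgroup $S_1\subset S$ of order $\ell$, because the automorphisms of $S$ which are trivial on $S_1$ form an $\ell$-group. So $S_1\langle g\rangle/\langle g^q\rangle$ is a non-abelian group $\ZZ/\ell\rtimes\ZZ/q$. This is excluded, whether or not $q=p$.

By Burnside's transfer theorem, $G$ has a normal $\ell$-complement for each prime $\ell\neq p$. The intersection of these complements is a normal $p$-subgroup with cyclic quotient.
\end{proof}

\begin{prop}\label{frobenius.prop}
Let $p$ be an odd prime and let $G=A\rtimes C$ be non-abelian, where $|A|=\ell$ is prime and $|C|=p$. Then $\bsep(G)\leq\frac34|G|$.
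\end{prop}

\begin{proof}
Note that $\ell\equiv1\pmod{2p}$. Let $V$ be the regular representation. It has coordinates, called \emph{variables}, which are eigenvectors of $A$ and are permuted by $C$. Every monomial has a \emph{weight} in the character group $\hat A\simeq\ZZ/\ell$. The \emph{support} of a point is the set of variables not vanishing there.

Consider two distinct $G$-orbits. If both have stabilizers of order divisible by $p$, then Proposition~\ref{local.prop} separates them in degree $\leq p$, because $\Nor_G(C)=C$. Otherwise let $\Omega$ be the union of those of the two orbits whose stabilizers have order prime to $p$. It consists of at most $2p$ orbits of $A$, which $C$ permutes freely.

It suffices to find an $A$-invariant $f$ of degree $\leq\frac34\ell p$ which is non-zero on exactly one $A$-orbit in $\Omega$. Indeed, the invariant $\sum_{c\in C}f\circ c$ is then non-zero on exactly one of the two $G$-orbits. (If one of them is not in $\Omega$, it is a single $A$-orbit, and there the sum equals $pf=0$.)

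If $A$ fixes $\Omega$ pointwise, a polynomial of degree $\leq2p-1$ in the variables of weight zero will do. Otherwise choose $v\in\Omega\setminus V^A$ with maximal support $S$. Let $d\leq\ell-1$ be minimal such that every element of $\hat A$ is the weight of a monomial in $S$ of degree $\leq d$. For each $v'\in\Omega\setminus Av$ we construct an $A$-eigenfunction which vanishes on $Av'$ but not at $v$.

If the support of $v'$ is not $S$, we take a variable from $S$. If it is $S$, put $\tau(\mu):=\mu(v')/\mu(v)$ for monomials $\mu$ in $S$. Suppose that, for $\deg\mu\leq d+1$, the value $\tau(\mu)$ is a function $\theta$ of the weight of $\mu$. Then $\theta(\chi+\omega)=\theta(\chi)\theta(\omega)$ for all $\chi\in\hat A$ and all weights $\omega$ of variables in $S$. So $\theta$ is a character of $\hat A$ and $v'\in Av$, a contradiction. Hence we can take a linear combination of two monomials of equal weight and of degree $\leq d+1$.

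Let $f$ be the product of these eigenfunctions, at most one for each $A$-orbit, with a monomial in $S$ of degree $\leq d$ which makes the total weight zero. It remains to bound $\deg f$.

\smallskip
(a) Let $S$ not be $C$-stable. If no other $A$-orbit in $\Omega$ has support $S$, then $\deg f\leq(2p-1)+(\ell-1)$. Otherwise exactly one other $A$-orbit has support $S$. The remaining supports are the $p-1$ other translates of $S$, and one variable suffices for each of them. So $\deg f\leq\ell+(p-1)+(\ell-1)$. In both cases $\deg f\leq2\ell+p-2\leq\frac34\ell p$.

\smallskip
(b) Let $S$ be $C$-stable. Then $S$ contains variables of $p$ distinct non-zero weights, and the Cauchy--Davenport theorem gives $d\leq(\ell-1)/p$. Hence
$$
\deg f\leq(2p-1)(d+1)+d\leq2\ell+2p-3,
$$
which is $\leq\frac34\ell p$ unless $(\ell,p)=(7,3)$.

In this last case $d\leq2$, and $S$ contains variables $z_1,z_2,z_4$ of weights $\omega,2\omega,4\omega\neq0$. We claim that eigenfunctions of degree $\leq2$ suffice. Suppose that $\tau(\mu)$ depends only on the weight for $\deg\mu\leq2$. Then $\tau(z_1)^2=\tau(z_2)$, $\tau(z_2)^2=\tau(z_4)$ and $\tau(z_4)^2=\tau(z_1)$, so $\tau(z_1)^7=1$. After moving $v'$ within $Av'$, all three values are $1$. Every weight occurs for a monomial of degree $\leq2$ in $z_1,z_2,z_4$, hence $\tau=1$ on $S$ and $v'=v$, a contradiction. Thus $\deg f\leq5\cdot2+2<\frac34\cdot21$.
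\end{proof}

\begin{proof}[Proof of Theorem~C]
If $G$ is cyclic mod $p$, then $|G|=h(G)\leq\bsep(G)\leq|G|$. For any subquotient $H$ of $G$, Proposition~\ref{KK.prop}(1) gives $\bsep(G)/|G|\leq\bsep(H)/|H|$. So the upper bounds follow from Lemma~\ref{sections.lem}, together with \eqref{sezer.eq}, \eqref{dihedral.eq} and Proposition~\ref{frobenius.prop}. They are attained by $S_3$ for $p=2$, and by $(\ZZ/2)^2$ for $p\neq2$ (see Example~\ref{elem.exa}).
\end{proof}

\section{Degree bounds for some families of groups}\label{examples.sec}

\begin{exa}\label{elem.exa}
Let $\ell\neq p$ be a prime, and let $A\simeq(\ZZ/\ell)^n$ be the group of diagonal matrices $g\in\GL_{n+1}(K)$ with $g^\ell=1$ and $\det g=1$. Its invariants are generated by the $x_i^\ell$ and $x_0x_1\cdots x_n$. For a primitive $\ell$th root of unity $\zeta$, the points $(1,1,\dots,1)$ and $(\zeta,1,\dots,1)$ show that $\bsep(A)\geq n+1$. For $G=P\times A$ with a $p$-group $P$ we get $\bsep(G)\geq(n+1)|P|$ from Theorem~B, whereas $h(G)=\ell\,|P|$. So $\bsep(G)/h(G)$ is unbounded in every characteristic.
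\end{exa}

\begin{exa}
Assume that $|G|$ is prime to $p$. For $G=\GL_n(\mathbb F_q)$ we have $h(G)=q^n-1$ and $|G|\leq h(G)^n$. Hence
$$
q^n-1\leq\bsep(\GL_n(\mathbb F_q))\leq(6n)^{4n}(q^n-1).
$$
For a Frobenius group $G=\ZZ/\ell\rtimes\ZZ/n$ with $\ell$ prime, the choice $s=2$ gives $\ell\leq\bsep(G)\leq12^8\,\ell$. The bounds for these groups in \cite{CD,HMP} have the form $\ell$ times a power of $n$ when $n$ is comparable to $\ell$.
\end{exa}

\begin{exa}
By Landau's theorem, the largest order of an element of $S_n$ is $\exp((1+o(1))\sqrt{n\log n})$. For $p=0$ or $p>n$, Theorem~A therefore gives
$$
(1+o(1))\sqrt{n\log n}\;\leq\;\log\bsep(S_n)\;\leq\;O(\sqrt n\,\log n),
$$
while the upper bound of \cite{HMP} has the form $(n!)^{1-o(1)}$. For fixed $p>0$, the ratio $h(S_n)/|P|$ is at most the largest order of an element, and so
$$
\log_p\bsep(S_n)=\frac{n}{p-1}+O(\sqrt n\,\log n).
$$
\end{exa}

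Theorem~A also describes the groups for which $\bsep(G)$ is close to $|G|$.

\begin{cor}
If $\bsep(G)=|G|/t$, then the least index of a subgroup of $G$ which is cyclic mod $p$ lies between $t$ and $((6s)^{4s}t)^{s/(s-1)}$, for every $s\geq2$. Thus it is $t^{1+o(1)}$ for $t\to\infty$.
\end{cor}

\begin{proof}
This index is $|G|/h(G)$, so it is at least $t$ and at most $[G:P]$. By Theorem~A, one of the numbers $|G|/h(G)$ and $[G:P]^{1-1/s}$ is at most $(6s)^{4s}t$.
\end{proof}

Two problems remain open. The ratio $\bsep(G)/h(G)$ grows at least logarithmically in Example~\ref{elem.exa}, and we have not closed the gap between this and the bound of Theorem~A. Moreover, our method concerns orbits and gives no comparable bound for $\beta(G)$.

\begin{ques}
Is $\bsep(G)/h(G)$ bounded by a polynomial in $\log|G|$?
\end{ques}

\begin{ques}
Does $\beta(G)=h(G)\,|G|^{o(1)}$ hold in the non-modular case?
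\end{ques}

\end{document}
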